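\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ed}{ed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\title{The essential dimension of covers of the moduli space of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the essential dimension of every connected finite \'etale cover of the moduli stack of smooth degree $d$ hypersurfaces in $\PP^n$, for $n\geq 4$ and $d\geq 7$, and also for $n\geq 8$ and $d\geq 5$. Unless the cover is cyclic, its essential dimension equals the number of moduli. In particular, the congruence covers of all levels $m\geq 2$ are incompressible.
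\end{abstract}

\maketitle

\section{Introduction}

An algebraic function of many variables can sometimes be turned into a function of fewer variables by a rational substitution. Kronecker and Klein asked how far this can be pushed. The invariant that measures it was formalized by Buhler and Reichstein \cite{BR}. If $Y\to X$ is a finite cover of complex varieties, its \emph{essential dimension} $\ed(Y/X)$ is the least $e$ such that, over a dense open subset of $X$, the cover is pulled back from a variety of dimension $e$. For a prime $p$, the \emph{essential $p$-dimension} $\ed(Y/X;p)\leq \ed(Y/X)$ is the smallest value obtainable after a generically finite base change of degree prime to $p$ \cite{RY}. The cover is \emph{incompressible} if $\ed(Y/X)=\dim X$.

We study this problem for algebraic functions of the coefficients of a form. Let $V$ be the space of complex forms of degree $d$ in $n+1$ variables, and let $\Delta\subset V$ be the discriminant. Then $U=\PP(V\setminus\Delta)$ parametrizes smooth hypersurfaces in $\PP^n$, and the moduli stack $\mathcal{H}_{n,d}=[U/\mathrm{PGL}_{n+1}]$ has dimension
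\[M=\binom{n+d}{n}-(n+1)^2.\]
The first example is the cover given by the roots of a binary form. Here $M=d-3$, and whether this cover is incompressible is the classical open problem of simplifying the general polynomial of degree $d$; see \cite{BR}. For larger $n$ the best known examples are the \emph{congruence covers} $U[m]\to U$, defined by the kernel of the monodromy action on $H^{n-1}(X,\ZZ/m)$. There are many others, coming for instance from the cohomology of cyclic covers of $\PP^n$ branched along the hypersurface \cite{CT}.

Farb, Kisin and Wolfson \cite{FKW1} proved that the congruence covers of $\mathcal{A}_g$ and $\mathcal{M}_g$ are incompressible for every level, using Serre--Tate theory. Congruence covers of many locally symmetric varieties are treated in \cite{FKW1,BF,FKW2}. For a general variation of Hodge structure, \cite[Conjecture 1]{BF} predicts that the dimension of the period image is a lower bound for congruence covers of large prime level. The spaces $\mathcal{H}_{n,d}$ below are natural test cases, since their period domains are not Hermitian symmetric. We will treat all levels at once, together with all covers that are not congruence covers. Throughout the paper we assume that
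\begin{equation}\label{eq:range}
n\geq 4\text{ and }d\geq 7,\qquad\text{or}\qquad n\geq 8\text{ and }d\geq 5.
\end{equation}
This includes all but eight of the pairs with $n\geq 4$ and $d\geq 5$.

The number $M$ is an upper bound for the essential dimension of a cover of $\mathcal{H}_{n,d}$. For a matching lower bound we look for one degeneration at which all $M$ parameters can be read off from the local monodromy. Let $r=n-1$, and write the coordinates on $\PP^n$ as $z_+,z_-,x_1,\ldots,x_r$. Let $D(x,u)$ be the Dickson polynomial, characterized by $D(s+t,st)=s^d+t^d$.

\begin{defn}
Let $a=1$ if $n$ is even and $a=2$ if $n$ is odd. We denote by $X_0\subset\PP^n$ the hypersurface defined by
\[F_0=a(z_+^d+z_-^d)+\sum_{i=1}^r D(x_i,z_+z_-).\]
\end{defn}

This is a variant of Chmutov's hypersurfaces, which are defined by sums of Chebyshev polynomials \cite{AGV}. The nodes of those hypersurfaces lie on a hypersurface of degree $d-2$ \cite[\S 3]{DS}, and so impose too few conditions for our purposes. Our first result says that $X_0$ does not have this defect.

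\begin{theorem}\label{thm:nodes}
The singular points of $X_0$ are nodes, and they impose at least $M$ independent conditions on $V$.
\end{theorem}

Each node $P$ gives a branch of $\Delta$ through $F_0$, and a meridian $t_P\in\pi_1(U)$ around that branch. These meridians commute. We show that they remain independent in every non-cyclic finite quotient.

\begin{theorem}\label{thm:independent}
Let $\rho:\pi_1(U)\to G$ be a surjection onto a finite group that is not cyclic. There is an integer $\alpha(\rho)\geq 2$ such that $\rho\left(\prod_P t_P^{b_P}\right)=1$ only if every $b_P$ is divisible by $\alpha(\rho)$.
\end{theorem}

Combining these with the fixed point method of \cite{RY} gives our main theorem. We call a cover \emph{cyclic} if it is Galois with cyclic group. By Kummer theory, a nontrivial cyclic cover has essential dimension $1$.

\begin{theorem}\label{thm:main}
Let $Y\to U$ be a connected finite \'etale cover that is not cyclic. Then there is a prime $p$ with
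\[\ed(Y/U)\geq\ed(Y/U;p)\geq M.\]
Both inequalities are equalities if $Y$ is pulled back from $\mathcal{H}_{n,d}$. Thus every connected finite \'etale cover of $\mathcal{H}_{n,d}$ is either cyclic or incompressible.
\end{theorem}

\begin{cor}\label{cor:congruence}
For every $m\geq 2$ we have $\ed(U[m]/U)=M$. Moreover $\ed(U[m]/U;p)=M$ for every prime $p$ dividing $m$ if $n$ is even, and for $p=2$ if $n$ is odd.
\end{cor}

Theorem \ref{thm:main} is the analog in many variables of the expected incompressibility of the general polynomial. Our method gives nothing new for $n=1$, and we make no claim for pairs outside \eqref{eq:range}. A presentation of $\pi_1(U)$ is known by work of L\"onne \cite{Lo}, but we will only need relations that can be seen near singular hypersurfaces.

Section \ref{sec:background} collects what we need about essential dimension and about the local structure of $\Delta$. In Section \ref{sec:quotients} we define $\alpha(\rho)$ and show that it is at least $2$. Theorems \ref{thm:nodes} and \ref{thm:independent} are proved in Sections \ref{sec:nodes} and \ref{sec:meridians}, respectively, and in Section \ref{sec:main} we deduce the main theorem and its corollary.

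\section{Essential dimension and discriminants}\label{sec:background}

This section contains background material. We begin with the lower bound for essential dimension that comes from local monodromy, and then describe the local fundamental groups of $V\setminus\Delta$ that will be used.

\subsection{Local monodromy}

Neither $\ed$ nor $\ed(\,\cdot\,;p)$ changes when a cover is replaced by its Galois closure \cite[\S 2.2]{FKW1}. Let $N=\dim V$. The next lemma is a form of the fixed point method of Reichstein and Youssin \cite{RY}; versions for local monodromy are due to Burda \cite{Bu} and to Brosnan and Fakhruddin \cite{BF}. We include a short proof of the form we need.

\begin{lemma}\label{lem:fixed}
Let $Y\to U$ be a connected Galois cover with group $G$. Let $\CC^N\to V$ be a birational morphism that sends $T=\{w: 0<|w_i|<\delta\text{ for all }i\}$ into $V\setminus\Delta$, and let $H\subset G$ be the image of $\pi_1(T)=\ZZ^N$. Then $\ed(Y/U;p)\geq\dim_{\mathbb{F}_p}H/pH$ for every prime $p$.
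\end{lemma}

\begin{proof}
Essential $p$-dimension does not increase under field extension, so we may work with the $G$-extension $L$ of $K=\CC(w_1,\ldots,w_N)$ defined by $Y$. Let $v$ be the lexicographic monomial valuation on $K$, with value group $\ZZ^N$ and residue field $\CC$. Over $T$, each component of the cover is obtained by extracting roots of monomials. Hence $H$ is the inertia group of an extension of $v$ to $L$.

Let $K'/K$ have degree prime to $p$. The ramification indices of the extensions of $v$ to $K'$ add up to $[K':K]$, so one of them is prime to $p$. Extend that valuation to a valuation $v'$ on $LK'$. Its inertia group $H'$ over $K'$ is conjugate to a subgroup of $H$ of index prime to $p$.

Suppose the cover over $K'$ descends to a subfield $K_0\subset K'$ of transcendence degree $e$. Then $LK'=L_0K'$ for a Galois extension $L_0/K_0$, and $H'$ embeds in the inertia group of $L_0/K_0$ at $v'$. In residue characteristic $0$ that group is dual to $v'(L_0^*)/v'(K_0^*)$. The group $v'(L_0^*)$ is finitely generated and free of rank at most $e$. Thus $H'$ is generated by $e$ elements, and $e\geq\dim H/pH$.
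\end{proof}

\subsection{Nodes and chains}

Suppose that $F\in V$ has only nodes. Near $F$, the discriminant has one smooth branch for each node $P$. Its equation is the critical value $\delta_P$ of the perturbed form near $P$ in an affine chart, and the differential of $\delta_P$ is evaluation at $P$. Any three evaluations are linearly independent, so $\Delta$ has normal crossings outside a subset of codimension $3$ in $V$. By the theorem of L\^e and Saito \cite{LS}, the local fundamental group of the complement of such a hypersurface germ is abelian. It therefore equals the first homology group, and we obtain the following.

\begin{lemma}\label{lem:nodal}
If $F$ has only nodes and $B$ is a small ball around $F$, then $\pi_1(B\setminus\Delta)$ is the free abelian group on the meridians of the branches.
\end{lemma}

Next suppose that $F$ has isolated singularities with total Tjurina number at most $d+1$. A subscheme of length at most $d+1$ imposes independent conditions on $V$, so $V$ is a simultaneous versal deformation of these singularities. The local fundamental group of $V\setminus\Delta$ at $F$ is then a direct product, with one factor for each singular point. For a point of type $A_k$ the factor is the braid group $B_{k+1}$, which records the motion of the roots of a polynomial near $x^{k+1}$. See \cite{AGV} for these standard facts.

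\begin{defn}
A \emph{$k$-chain} is the image in $\pi_1(U)$ of the standard generators $(\sigma_1,\ldots,\sigma_k)$ of such a factor $B_{k+1}$, transported to the base point along any path.
\end{defn}

\begin{lemma}\label{lem:chains}
Any two $3$-chains are simultaneously conjugate. There exists a $4$-chain, and its first three terms form a $3$-chain.
\end{lemma}

\begin{proof}
By versality we may smooth all singular points other than the given $A_3$ point. The $4$-jets of type $A_3$ form one orbit of a connected group, and $V$ surjects onto the $4$-jets at each point. So the forms whose only singularity is an $A_3$ point make up a connected manifold, along which $(V,\Delta)$ is locally trivial. Two of our maps $B_4\to\pi_1(U)$ therefore differ by a conjugation and by an automorphism of $B_4$ that preserves the linking number with $\Delta$. The only outer automorphism of $B_4$ is represented by $\sigma_i\mapsto\sigma_i^{-1}$ \cite{DG}, so this automorphism is inner.

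In coordinates $y_0,\ldots,y_n$, take a general combination of $y_0^{d-2}(y_1^2+\cdots+y_{n-1}^2)$, $y_0^{d-5}y_n^5$ and $y_1^d,\ldots,y_n^d$. It has one $A_4$ point, and is smooth elsewhere by Bertini's theorem. This gives a $4$-chain. The subgroup $\langle\sigma_1,\sigma_2,\sigma_3\rangle$ is the local group at a nearby form corresponding to a quintic polynomial with a fourfold root.
\end{proof}

\section{Finite quotients of $\pi_1(U)$}\label{sec:quotients}

Fix a surjection $\rho:\pi_1(U)\to G$ onto a finite group. The aim of this section is to define $\alpha(\rho)$. Lemma \ref{lem:cyclic} gives a local criterion for $G$ to be cyclic, and Proposition \ref{prop:alpha} combines it with a computation in $B_5$.

\begin{lemma}\label{lem:cyclic}
If the terms of a $3$-chain have the same image under $\rho$, then $G$ is cyclic.
\end{lemma}

\begin{proof}
By assumption, all meridians in the local group at a form with a single $A_3$ point have the same image. Nearby there are forms with exactly one cusp and forms with exactly two nodes, and they inherit this property. These two loci are connected, so the property holds at all of their points.

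Let $\Pi\subset\PP(V)$ be a general plane. By Zariski's theorem, $\pi_1(\Pi\cap U)$ surjects onto $\pi_1(U)$. Every point of the curve $\Pi\setminus U$ is a form with one node, two nodes or one cusp, since for $d\geq 5$ a count of conditions on jets shows that the other singular forms have codimension at least $3$. Let $S\to\Pi$ be the normal projective $G$-cover defined by $\rho$, and let $E\subset S$ be the preimage of this curve.

For $s\in E$, the local meridians all act near $s$ by one element $\gamma(s)$ of the stabilizer of $s$. The function $\gamma:E\to G$ is locally constant. As $E$ supports an ample divisor on a normal irreducible surface, it is connected, and so $\gamma$ is constant. From $\gamma(gs)=g\gamma(s)g^{-1}$ we see that its value is central. Hence all meridians have the same image, and they generate $G$.
\end{proof}

For a $3$-chain $(t_1,t_2,t_3)$, set
\[A(\rho)=\left\{b\in\ZZ:\ \rho(t_1)\text{ commutes with }\rho(t_2^bt_3t_2^{-b})\right\}.\]
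By Lemma \ref{lem:chains} this set does not depend on the chain.

\begin{prop}\label{prop:alpha}
We have $A(\rho)=\alpha(\rho)\ZZ$ for a positive integer $\alpha(\rho)$. If $G$ is not cyclic, then $\alpha(\rho)\geq 2$.
\end{prop}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_4\in G$ now denote the images of the terms of a $4$-chain, and put
\[s_b=\sigma_2^b\sigma_3\sigma_2^{-b},\qquad s_b'=\sigma_3^b\sigma_4\sigma_3^{-b}.\]
Suppose $b\in A(\rho)$, so that $\sigma_1$ commutes with $s_b$. Conjugation by $\sigma_1\sigma_2\sigma_3\sigma_4$ sends $\sigma_i$ to $\sigma_{i+1}$ for $i\leq 3$, so $\sigma_2$ commutes with $s_b'$. Conjugation by $\sigma_2\sigma_3\sigma_4$ also sends $s_b$ to $s_b'$. Therefore
\[s_b=\sigma_4^{-1}\sigma_3^{-1}\left(\sigma_2^{-1}s_b'\sigma_2\right)\sigma_3\sigma_4=\sigma_4^{-1}\sigma_3^{-1}s_b'\sigma_3\sigma_4\in\langle\sigma_3,\sigma_4\rangle.\]
If also $c\in A(\rho)$, then $s_{b+c}=\sigma_2^cs_b\sigma_2^{-c}$ lies in $\langle s_c,\sigma_4\rangle$, which commutes with $\sigma_1$. Thus $A(\rho)$ is closed under addition. It contains $|G|\ZZ$, so it is a nonzero subgroup of $\ZZ$.

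If $1\in A(\rho)$, then $\sigma_1$ commutes with $s_1=\sigma_3^{-1}\sigma_2\sigma_3$, and hence with $\sigma_2$. The braid relation gives $\sigma_1=\sigma_2$. Then $\sigma_2$ commutes with $\sigma_3$, so $\sigma_2=\sigma_3$ as well, and $G$ is cyclic by Lemma \ref{lem:cyclic}.
\end{proof}

\section{The nodes of $X_0$}\label{sec:nodes}

Here we prove Theorem \ref{thm:nodes}. Lemma \ref{lem:singular} locates the singular points for a class of forms that contains $F_0$. The nodes of $X_0$ are then parametrized by roots of unity, and in Lemma \ref{lem:division} we find the forms vanishing on them one character at a time.

Let $h(z_+,z_-)$ be a binary form of degree $d$. Let $g(x_1,\ldots,x_r)$ be a polynomial of degree $d$ with $g(-x)=(-1)^dg(x)$. Homogenizing $g$ with powers of $z_+z_-$ and adding $h$ gives a form $F_{h,g}\in V$. The open set $z_+z_-\neq 0$ in $\PP^n$ is the quotient of $\{z_+z_-=1\}\times\CC^r$ by $\pm1$, and on this double cover $F_{h,g}$ becomes $h+g$.

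\begin{lemma}\label{lem:singular}
Assume that $z_+^d$ and $z_-^d$ occur in $h$, and that the top degree part of $g$ is a nonsingular form. Then $F_{h,g}$ has no singular point with $z_+z_-=0$. Its singular points thus correspond, up to sign, to pairs of a critical point of $h$ on $z_+z_-=1$ and a critical point of $g$ whose critical values add up to zero.
\end{lemma}

\begin{proof}
At a singular point with $z_+=0$, the derivatives in the $x_i$ force $x=0$, and the derivative in $z_-$ forces $z_-=0$. The case $z_-=0$ is symmetric.
\end{proof}

For $F_0$, substitute $z_\pm=\zeta_0^{\pm1}$ and $x_i=\zeta_i+\zeta_i^{-1}$, so that $D(x_i,1)=\zeta_i^d+\zeta_i^{-d}$. All critical points are nondegenerate. They occur when every $\zeta_i$ lies in the group $\mu_{2d}$ of roots of unity and $\zeta_1,\ldots,\zeta_r\neq\pm1$. Writing $\varepsilon_i=\zeta_i^d\in\{\pm1\}$, the critical value is $2\ell(\varepsilon)$, where
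\[\ell(\varepsilon)=a\varepsilon_0+\varepsilon_1+\cdots+\varepsilon_r.\]
So $X_0$ has only nodes, and they are the critical points with $\varepsilon$ in $\Sigma=\{\varepsilon\in\{\pm1\}^n:\ell(\varepsilon)=0\}$.

By the choice of $a$, any two coordinates take all four sign patterns on $\Sigma$. If $n\geq 8$, any four coordinates take all sixteen patterns. Also, an affine function vanishing on $\Sigma$ is a multiple of $\ell$. Indeed, it has no constant term because $\Sigma=-\Sigma$, and exchanging two unequal entries shows that the coefficients of $\varepsilon_1,\ldots,\varepsilon_r$ agree.

For $k=(k_0,\ldots,k_r)\in\ZZ^n$ with $k_1,\ldots,k_r\neq0$, put
\[\|k\|=|k_0|+\sum_{i=1}^r(|k_i|-1).\]
Call such a $k$ \emph{admissible} if $-d<k_0\leq d$, if $|k_i|<d$ for $i\geq1$, and if $d-\|k\|$ is even and nonnegative. Distinct admissible exponents give distinct characters $\zeta^k$ of $\mu_{2d}^n$. Let $\mathcal{K}$ be the set of $k$ with either $\|k\|=0$, or $\|k\|=2$ and $k_0\neq0$.

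\begin{lemma}\label{lem:division}
Let $Q$ be a linear combination of monomials $\zeta^k$ with admissible exponents, and suppose $Q$ vanishes on $Z=\{\zeta\in\mu_{2d}^n:\varepsilon\in\Sigma\}$. Then $Q=\ell(\varepsilon)R$ as functions on $\mu_{2d}^n$, where $R$ is a linear combination of the $\zeta^k$ with $k\in\mathcal{K}$.
\end{lemma}

\begin{proof}
The set $Z$ is stable under $\mu_d^n$, so we may assume that $Q\neq 0$ and that all its exponents are congruent modulo $d$. Choose a representative $c$ of this class with $|c_i|\leq d/2$. Then $Q=\zeta^cq(\varepsilon)$ for a multilinear polynomial $q$ vanishing on $\Sigma$. Put $m_0=|c_0|$ and $m_i=|c_i|-1$ for $i\geq 1$, and let $s=\|c\|=\sum m_i$. Multiplication by $\varepsilon_i$ replaces $|c_i|$ with $d-|c_i|$, and so raises the norm by
\[e_0=d-2m_0,\qquad e_i=d-2-2m_i\quad(i\geq1).\]
These numbers are nonnegative, and every monomial $\prod_{i\in I}\varepsilon_i$ of $q$ satisfies $s+\sum_{i\in I}e_i\leq d$. In particular,
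\begin{equation}\label{eq:active}
s\leq 2m_0\text{ if $q$ involves }\varepsilon_0,\qquad s\leq 2m_i+2\text{ if $q$ involves }\varepsilon_i.
\end{equation}

First assume $d\geq7$. Suppose that some monomial of $q$ contains two variables $\varepsilon_i$ and $\varepsilon_j$. Since these take all four patterns on $\Sigma$, the polynomial $q$ involves a third variable $\varepsilon_l$. Adding the two inequalities gives
\[2d\geq 2s+e_i+e_j+e_l\geq 3(d-2),\]
a contradiction. So $q$ is affine, and hence a nonzero multiple of $\ell$. It involves every variable, so \eqref{eq:active} gives
\[m_1+\cdots+m_r\leq s/2\leq 1+\min_{i\geq1}m_i.\]
As $r\geq3$, the minimum is $0$ and $s\leq2$. Moreover $s$ is even, since $s+e_0\equiv d \pmod 2$, and $m_0\geq s/2$. Thus $c\in\mathcal{K}$.

Now assume $d\geq5$ and $n\geq8$. If $s\geq3$, each variable in $q$ has $m_i\geq\max(1,s/2-1)$ by \eqref{eq:active}. There are at most four such variables, which forces $q=0$. So $s\leq2$. Let $J=\{i\geq1:m_i=0\}$, a set that omits at most three indices. Since $2(d-2)>d$, the polynomial $q$ is affine in the variables indexed by $J$.

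Fix values of the other variables. The corresponding fiber of $\Sigma$ consists of all sign vectors on $J$ with a prescribed sum, whose absolute value is at most $a+2<n-3\leq|J|$. These vectors affinely span a hyperplane. It follows that $q=\ell q'$ on $\{\pm1\}^n$, where $q'$ is multilinear in the variables outside $J$. Put $R=\zeta^cq'$. Since $q'$ is the coefficient in $q$ of $\varepsilon_j$ for $j\in J$, and $e_j=d-2$, every exponent $k$ of $R$ has $\|k\|\in\{0,2\}$. If $k_0=0$, then $c_0=0$ and $e_0=d$, so $q'$ does not involve $\varepsilon_0$. In that case $aq'$ is the coefficient of $\varepsilon_0$ in $q$, whence $\|k\|=0$. Thus $k\in\mathcal{K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodes}]
Restricted to $z_+z_-=1$, the space $V$ has the basis
\[\zeta_0^{k_0}\prod_{i=1}^r\frac{\zeta_i^{k_i}-\zeta_i^{-k_i}}{\zeta_i-\zeta_i^{-1}},\qquad k_1,\ldots,k_r\geq1,\quad d-\|k\|\in2\ZZ_{\geq0}.\]
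This is because the $i$th factor is a monic polynomial in $x_i$ whose degree and parity are those of $x_i^{k_i-1}$. Let $V'$ be the span of the basis elements with $k$ admissible. We have omitted one element with $k_0=-d$, another $r$ with some $k_i=d+1$, and $r(r+1)$ with some $k_i=d$. So $V'$ has codimension $(r+1)^2=n^2$.

Suppose $f\in V'$ vanishes at the nodes. Then $Q=f\prod_{i=1}^r(\zeta_i-\zeta_i^{-1})$ has admissible exponents and vanishes on all of $Z$, and its values on $\mu_{2d}^n$ determine $f$. By Lemma \ref{lem:division} we have $Q=\ell R$. Under each inversion $\zeta_i\mapsto\zeta_i^{-1}$ with $i\geq1$, the function $Q$ is odd and $\ell$ is even, so by averaging we may take $R$ odd. Up to the signs of $k_1,\ldots,k_r$, the set $\mathcal{K}$ has one element with $k_0=0$, two with $k_0=\pm2$, and $2r$ with $k_0=\pm1$. Hence such $f$ form a space of dimension at most $2r+3=2n+1$, and the nodes impose at least
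\[N-n^2-(2n+1)=M\]
conditions.
\end{proof}

\section{Independence of the meridians}\label{sec:meridians}

To prove Theorem \ref{thm:independent}, we will make each $t_P$ the middle term of a $3$-chain, in such a way that every other nodal meridian commutes with one of its two ends. We find these chains by moving real critical values, in the spirit of the method of A'Campo and Gusein-Zade for computing Dynkin diagrams \cite{AGV}. Lemma \ref{lem:trig} provides a contractible family in which to do so. The chains are constructed in Lemma \ref{lem:triple}, and the commutation is checked in Lemma \ref{lem:commute}.

Call a binary form $h$ of degree $d$ \emph{real} if $h(\theta):=h(e^{i\theta},e^{-i\theta})$ is real for $\theta\in\RR$. Then $h(\theta+\pi)=(-1)^dh(\theta)$, and the derivative $h'(\theta)$ is again a real form. If $h'\neq0$, it has at most $d$ complex zeros modulo $\pi$, counted with multiplicity. When it has $d$ real zeros, both $z_+^d$ and $z_-^d$ occur in $h$, and all critical values of $h$ on $z_+z_-=1$ are real.

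Consider pairs $(h,\theta_0)$, where $h'$ has $d$ simple real zeros modulo $\pi$ and $\theta_0\in\RR$ is a local maximum of $h$. List the critical points in increasing order as $(\theta_j)_{j\in\ZZ}$. The sequence $c_j=h(\theta_j)$ lies in the convex $d$-dimensional cone
\[C=\left\{c\in\RR^\ZZ:\ c_{j+d}=(-1)^dc_j\text{ and }(-1)^j(c_j-c_{j+1})>0\text{ for all }j\right\}.\]
Let $\mathcal{T}$ be the component of the space of pairs that contains $(2a\cos d\theta,0)$. The following description goes back to Arnold \cite{Ar}.

\begin{lemma}\label{lem:trig}
The map $(h,\theta_0)\mapsto(c,\theta_0)$ is a diffeomorphism $\mathcal{T}\to C\times\RR$.
\end{lemma}

\begin{proof}
Both sides have dimension $d+1$. A variation $\dot h$ fixing all $c_j$ vanishes at all $\theta_j$, so $\dot h=\lambda h'$ and $\dot\theta_0=-\lambda$. Hence the map is a local diffeomorphism. Suppose that the images of a sequence converge in $C\times\RR$. Since $\max|h|=\max|c_j|$, we may assume that $h$ and the $\theta_j$ converge. Consecutive limit points are distinct, because their critical values are. So the limit of $h'$ is nonzero with $d$ distinct zeros modulo $\pi$, and the limit lies in $\mathcal{T}$. The map is therefore proper, and so it is a covering of a convex set.
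\end{proof}

We will repeatedly use the following remark. If we prescribe $c_j$ for some residues $j$ modulo $d$, subject to the inequalities that involve only those residues, then we can complete to a point of $C$ by setting $c_l=(-1)^lL$ for the others, with $L$ large.

Let $g_0=\sum D(x_i,1)$, and let $\Xi$ be its set of $(d-1)^r$ critical points, all real and nondegenerate. For $g$ near $g_0$, each $\xi\in\Xi$ moves to a critical point of $g$, and by B\'ezout's theorem there are no others. Denote the critical value by $g[\xi]$. Its derivative at $g_0$ in the direction of a polynomial $\gamma$ is $\gamma(\xi)$. Let $\mathcal{B}$ be a small ball around $g_0$ in the space of real polynomials of degree $d$ and the same parity. The space $\mathcal{Y}=\mathcal{T}\times\mathcal{B}$ is contractible, and it parametrizes forms $F_{h,g}$, among them $F_0$.

A \emph{label} is a pair $P=(j,\xi)\in\ZZ\times\Xi$, where we identify $(j,\xi)$ with $(j+d,-\xi)$. Its \emph{wall} is
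\[W_P=\{c_j+g[\xi]=0\}\subset\mathcal{Y}.\]
Each wall is connected, since its projection to $\mathcal{B}$ is open with nonempty convex fibers. By Lemma \ref{lem:singular}, the form at a point of $\mathcal{Y}$ has one node for each wall through that point, and no other singularities. In particular the nodes of $X_0$ have labels.

Let $\psi=1$ if $d$ is even and $\psi=x_1$ if $d$ is odd. In both cases $\psi$ has the parity of $g_0$ and does not vanish on $\Xi$. So there is $\tau_0>0$ such that $g+i\tau\psi$ has no real critical value for $g\in\mathcal{B}$ and $0<\tau<\tau_0$. By Lemma \ref{lem:singular}, the forms $F_{h,g+i\tau\psi}$ define a map
\[\mathcal{Y}\times(0,\tau_0)\to U.\]
Its source is contractible, and we use paths in it to identify the fundamental groups of $U$ based at these forms.

Given $y\in W_P$, take $\tau$ so small that $(y,\tau)$ maps into a ball around the form at $y$ as in Lemma \ref{lem:nodal}. The meridian of the branch of $P$ is a well-defined element of the abelian local group, and so gives an element $t_P\in\pi_1(U)$. It is locally constant in $y$, and therefore depends only on $P$. For the nodes of $X_0$ these are the meridians of Theorem \ref{thm:independent}. Lemma \ref{lem:nodal} also shows that
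\begin{equation}\label{eq:walls}
t_P\text{ and }t_Q\text{ commute whenever }W_P\cap W_Q\neq\emptyset.
\end{equation}

We say that distinct points $\xi,\eta\in\Xi$ are \emph{opposite} if $d$ is even and $\eta=-\xi$. If they are not opposite, they are separated by a linear form when $d$ is odd, and by a quadratic form when $d$ is even. In that case $g[\xi]-g[\eta]$ has nonzero derivative at $g_0\in\mathcal{B}$. For $P=(j,\xi)$ we write $P^\pm=(j\pm1,\xi)$.

\begin{lemma}\label{lem:triple}
The triple $(t_{P^-},t_P,t_{P^+})$ is a $3$-chain. If $\eta$ is opposite to $\xi$, then $t_{(j,\eta)}$ commutes with its terms.
\end{lemma}

\begin{proof}
Choose $g\in\mathcal{B}$ so that $g[\eta]=g[\xi]$ only if $\eta$ is equal or opposite to $\xi$. Define $c^*$ in the closure of $C$ by $c^*_{j-1}=c^*_j=c^*_{j+1}=-g[\xi]$, and by $c^*_l=(-1)^lL$ for the other residues, where $L>\max_\eta|g[\eta]|$. Take a sequence in $\mathcal{T}$ with $\theta_0=0$ and $c\to c^*$. As in Lemma \ref{lem:trig}, we may assume that it converges to a nonconstant form $h^*$. The points $\theta_{j-1},\theta_j,\theta_{j+1}$ have a common limit $\theta^*$, since otherwise $h^*$ would be constant on an interval. The other critical points stay apart. So $(h^*)'$ has a triple zero at $\theta^*$ and $d-3$ simple real zeros.

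By Lemma \ref{lem:singular}, the form $F_{h^*,g}$ has an $A_3$ point over $\xi$, a second one if $\xi$ has an opposite point, and no further singularities. Its total Tjurina number is at most $6\leq d+1$, so its local group is $B_4$ or $B_4\times B_4$. On the forms $F_{h,g}$ with $h$ near $h^*$, the first factor records the motion of the four zeros of $h+g[\xi]$ near $\theta^*$.

The real forms $h$ near $h^*$ with three distinct real critical points near $\theta^*$ make up a connected set. It contains the tail of our sequence, so with a continuous choice of $\theta_0$ it lies in $\mathcal{T}$. Inside it is the chamber where the four zeros of $h+g[\xi]$ are real and distinct. The three faces of this chamber, on which two consecutive zeros meet, lie in $W_{P^-}$, $W_P$ and $W_{P^+}$. Over the chamber the forms $F_{h,g}$ are smooth, so we may let $\tau$ tend to $0$. Each of the three meridians is thus represented by a path in the chamber toward the corresponding face, followed by a small loop around the one relevant branch of $\Delta$. These loops are the standard generators of the first factor, and are trivial in the second. In the same way, $t_{(j,\eta)}$ lies in the second factor when $\eta$ is opposite to $\xi$.
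\end{proof}

\begin{lemma}\label{lem:commute}
If $P$ and $Q$ are distinct nodes of $X_0$, then $t_Q$ commutes with $t_{P^-}$ or with $t_{P^+}$.
\end{lemma}

\begin{proof}
Write $P=(j,\xi)$ and $Q=(k,\eta)$ with $|k-j|\leq d/2$. Suppose $k>j$. Since $d\geq5$, we have $2\leq k-(j-1)\leq d-2$. So $c_{j-1}$ and $c_k$ can be prescribed independently, the walls $W_{P^-}$ and $W_Q$ meet, and \eqref{eq:walls} applies. If $k<j$, the same holds with $P^+$.

Now suppose $k=j$, so that $\eta\neq\xi$ and $g_0[\eta]=g_0[\xi]$. If $\eta$ is opposite to $\xi$, we are done by Lemma \ref{lem:triple}. Otherwise $g[\xi]-g[\eta]$ takes both signs on $\mathcal{B}$, and we choose $g$ with $(-1)^j(g[\xi]-g[\eta])>0$. Then the values $c_j=-g[\eta]$ and $c_{j+1}=-g[\xi]$ extend to a point of $C$. Hence $W_Q$ meets $W_{P^+}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:independent}]
We work in $G$ and omit $\rho$ from the notation. Suppose $\prod_Qt_Q^{b_Q}=1$, fix a node $P$, and put $b=b_P$. The factors commute with one another, so by Lemma \ref{lem:commute} we can write the relation as $R_-t_P^bR_+=1$, where $R_\pm$ commutes with $t_{P^\pm}$. Then
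\[t_P^b\,t_{P^+}\,t_P^{-b}=R_-^{-1}\,t_{P^+}\,R_-.\]
By Lemma \ref{lem:triple}, $t_{P^-}$ and $t_{P^+}$ are the ends of a $3$-chain with middle term $t_P$. They commute, so the right side commutes with $t_{P^-}$. This says that $b\in A(\rho)$, and the theorem follows from Proposition \ref{prop:alpha}.
\end{proof}

\section{Incompressibility}\label{sec:main}

It remains to apply Lemma \ref{lem:fixed} at $F_0$. The branches of $\Delta$ there need not cross normally, so we first make a monomial change of coordinates. We then compute $\alpha(\rho)$ for congruence covers.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $Y$ by its Galois closure, with monodromy $\rho:\pi_1(U)\to G$. The group $G$ is not cyclic, so we may choose a prime $p$ dividing $\alpha(\rho)$. Let $\Gamma$ be the local group at $F_0$, which is free abelian on the $t_P$. By Theorem \ref{thm:independent}, the projection $\Gamma\to\Gamma/p\Gamma$ factors through $\rho(\Gamma)$.

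By Theorem \ref{thm:nodes} there are nodes $P_1,\ldots,P_M$ and affine coordinates $y_1,\ldots,y_N$ on $V$, centered at $F_0$, such that $y_i$ is the linear part of $\delta_{P_i}$ for $i\leq M$. Substitute
\[y_1=w_1w_2\cdots w_N,\qquad y_i=y_{i-1}w_i\quad(2\leq i\leq N).\]
This is an invertible monomial substitution, with $w_1=y_1^2/y_N$. For a node $P$, let $i(P)$ be the least $i$ such that $y_i$ occurs in the linear part of $\delta_P$. Every monomial of degree at least $2$ in the $y_i$ is divisible by $y_1^2=w_1y_N$. Hence, near $w=0$, the function $\delta_P$ is $y_{i(P)}$ times a unit.

A small punctured polydisc $T$ therefore maps into $V\setminus\Delta$. Loops in $T$ realize arbitrary winding numbers $\nu_1,\ldots,\nu_N$ for the $y_i$, and such a loop has class $\prod_Pt_P^{\nu_{i(P)}}$ in $\Gamma$. Since $i(P_i)=i$ for $i\leq M$, the image of $\pi_1(T)$ in $\Gamma/p\Gamma$ has dimension at least $M$. This image is a quotient of the image $H$ of $\pi_1(T)$ in $G$. Lemma \ref{lem:fixed} now gives $\ed(Y/U;p)\geq M$.

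A general hypersurface has no nontrivial projective automorphism \cite{MM}, so $\mathcal{H}_{n,d}$ is generically a variety of dimension $M$. This gives $\ed(Y/U)\leq M$ when $Y$ is pulled back from $\mathcal{H}_{n,d}$. Finally, $\mathrm{PGL}_{n+1}$ is connected, so a connected cover of $\mathcal{H}_{n,d}$ pulls back to a connected cover of $U$ with the same monodromy group. This pullback cannot increase essential dimension, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:congruence}]
The cover $U[m]$ is pulled back from $\mathcal{H}_{n,d}$. Let $\rho$ be its monodromy. The terms of a $4$-chain act by Picard--Lefschetz transformations $T_i(x)=x\pm\langle x,v_i\rangle v_i$, where $\langle v_i,v_{i+1}\rangle=\pm1$ and $\langle v_i,v_j\rangle=0$ for $|i-j|\geq2$. In particular $v_1$ has order $m$ in $H^{n-1}(X,\ZZ/m)$.

Let $b$ be any integer if $n$ is even, and let $b=1$ if $n$ is odd. Then $T'=T_2^bT_3T_2^{-b}$ is the Picard--Lefschetz transformation of $v_3\pm bv_2$, and
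\[T_1T'v_4-T'T_1v_4=\pm bv_1.\]
Taking $b=1$ shows that the monodromy group is not cyclic. If $n$ is even, the formula shows that $m$ divides $\alpha(\rho)$. If $n$ is odd, then $T_2^2=1$, and so $\alpha(\rho)=2$. The previous proof applies to every prime dividing $\alpha(\rho)$, and the corollary follows.
\end{proof}

\end{document}
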